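\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bord}{\mathrm{Bord}}
\newcommand{\vect}{\mathrm{Vect}_f(k)}
\newcommand{\svect}{\mathrm{sVect}_f(k)}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\sh}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Topological field theories with defects\\ and the torus condition}
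\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify two-dimensional oriented topological field theories with defects. For any sets of defect conditions and any symmetric monoidal target category, such a theory is the same as a pivotal 2-category with a non-degenerate trace which satisfies one type of identity on the torus.

We apply this to the lattice construction of Davydov, Kong and Runkel in two ways. Over an algebraically closed field we determine its image: up to Euler weights, it produces exactly the theories with semisimple bulk algebras. Over any field we extend it from separable algebras to smooth and proper Calabi--Yau dg algebras. This yields defect theories of Landau--Ginzburg and B-model type in all genera.
\end{abstract}

\tableofcontents

\section{Introduction}

A two-dimensional topological field theory (TFT) is a symmetric monoidal functor on a category of surfaces. Without defects, such functors correspond to commutative Frobenius algebras \cite{Ab}. With defects, the surfaces carry labelled graphs, and the functor determines a pivotal 2-category whose objects are phases and whose 1-morphisms are domain walls \cite{DKR,Ca}. This 2-category is built from surfaces of genus zero, and one would like to know when it comes from a theory on all surfaces.

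Davydov, Kong and Runkel constructed a family of defect TFTs from a lattice model \cite[Thm.\,3.8]{DKR}. The input is a Frobenius algebra with trace pairing for each phase, a bimodule for each domain wall, and an invariant tensor for each junction. They pointed out that this does not give all theories, and left open the classification and a presentation by generators and relations \cite[Sec.\,3.1 and 5]{DKR}. We answer three questions which their theorem raises.
\begin{enumerate}
\item \emph{What are all defect TFTs?} They are equivalent to pivotal 2-categories with a non-degenerate trace such that the two ways of evaluating a torus with one crossing of domain walls agree (theorem \ref{thm:class}). There is no assumption on the defect conditions or on the target category. The usual Cardy condition, which concerns a torus with one defect loop, is not sufficient (section \ref{sec:examples}).
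\item \emph{Which of them are lattice TFTs?} Over an algebraically closed field, a defect TFT is a state sum with Euler weights if and only if its bulk algebras are semisimple. It is one of the theories of \cite{DKR} if and only if, in addition, the weights can be taken to be positive integers (theorem \ref{thm:ss}).
\item \emph{Can semisimplicity be removed from the input?} Smooth and proper Calabi--Yau dg algebras, together with perfect bimodules, also define a defect TFT. Its state spaces are given by the full Hochschild homology in place of the zeroth one (theorem \ref{thm:dg}).
\end{enumerate}

The answer to the first question has the form one expects from known special cases. Defects labelled by a group were classified by Turaev \cite{Tu}, and boundary conditions are treated in \cite{MS}. For defects forming a fusion category, the sufficiency of conditions on the sphere and the torus is argued in \cite{BT,CLSWY}, following the sewing analysis of \cite{So}. For general defect data, the work we know of \cite{DKR,Ca,Mu} passes from a TFT to its 2-category, and \cite{Ca} recovers closed and open-closed theories from a 2-category. Earlier work on the other two questions is discussed in sections \ref{sec:lattice} and \ref{sec:dg}.

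Section \ref{sec:tft} contains the definitions, and section \ref{sec:class} the classification. Sections \ref{sec:lattice} and \ref{sec:dg} treat the second and third question, and section \ref{sec:outlook} lists what remains open. Conventions for pivotal 2-categories are given in appendix \ref{app}.

\section{Topological field theory with defects}\label{sec:tft}

Throughout, $\Cc$ is a symmetric monoidal category with unit $\one$. A formula written with elements stands for an equation between morphisms of $\Cc$, with the variables reordered by the symmetry. For super vector spaces this is the Koszul sign rule. We write $\Tr$ for the trace on a dualisable object of $\Cc$. Surfaces are oriented and piecewise linear, and homeomorphisms preserve orientations and labels.

\subsection{Bordisms with defects}

Fix a set $D_2$ of phases and a set $D_1$ of domain wall conditions, with maps $s,t:D_1\to D_2$. Each $x\in D_1$ gives two \emph{letters}, $x:s(x)\to t(x)$ and $x^*:t(x)\to s(x)$. A \emph{word} $X:a\to b$ is a string of letters which is composable from right to left. The empty word at $a$ is $1_a$. The word $X^*:b\to a$ is obtained by reversing the order and exchanging $x$ with $x^*$. A word is \emph{closed} if $a=b$. We also fix a set $J$ of junction types, with a closed word $X_u$ for each $u\in J$. In the notation of \cite{DKR}, a junction type is a label in $D_0$ together with an orientation. We denote all these data by $D$.

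A \emph{defect graph} in a surface is a finite embedded graph, possibly with closed circles among its edges. Edges are oriented and labelled by $D_1$. Faces are labelled by $D_2$, such that an edge $x$ has $t(x)$ on its left and $s(x)$ on its right. Around a vertex we read a word in clockwise order, with $x$ for an out-going edge and $x^*$ for an in-coming one. A vertex of type $u\in J$ must read $X_u$ up to cyclic rotation.

The category $\bord(D)$ has as objects finite sequences of circles $O(X)$, where $X$ is a closed word, marked on the circle starting from a base point. Morphisms are compact bordisms with a defect graph which meets the boundary transversally in the marked points. They are taken up to homeomorphisms respecting the identification of the boundary components and their base points. A \emph{defect TFT} is a symmetric monoidal functor $T:\bord(D)\to\Cc$.

\begin{rem}
In $\bord(D)$ the cylinders are the identity morphisms. In \cite{DKR} identities are adjoined formally, so that cylinders are only idempotent. Our functors are the non-degenerate ones of \cite[Rem.\,3.12]{DKR}, to which the general case reduces by passing to the images of these idempotents. The lattice theories are non-degenerate.
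\end{rem}

\subsection{Amplitudes of closed surfaces}

A \emph{diagram} is a closed surface with a defect graph whose vertices are \emph{slots}. A slot has no junction type, but one of its corners is marked, so that it reads a definite closed word. Let $S_X$ be the sphere with two slots $X^*$ and $X$, joined by parallel edges, with the marked corners in the same face.

A \emph{cut} of a diagram $\Sigma$ is an oriented simple closed curve $\gamma$ which avoids the slots, crosses the edges transversally, and has a base point in a face. Cutting along $\gamma$ and collapsing the two new boundary circles to slots gives a diagram $\Sigma_\gamma$. The new slots read $X$ and $X^*$ for some closed word $X$.

\begin{defn}
A \emph{system of amplitudes} consists of an object $H(X)\in\Cc$ for each closed word, and a morphism $Z(\Sigma):\bigotimes_i H(X_i)\to\one$ for each diagram with slots $X_i$, such that:
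\begin{itemize}
\item[(Z1)] $Z$ is invariant under homeomorphisms and multiplicative under disjoint union.
\item[(Z2)] $\beta_X:=Z(S_X):H(X^*)\otimes H(X)\to\one$ is a duality pairing. We denote its copairing by $\Omega_X:\one\to H(X)\otimes H(X^*)$.
\item[(Z3)] $Z(\Sigma)=Z(\Sigma|\gamma)$ for every cut $\gamma$. Here $Z(\Sigma|\gamma)$ is $Z(\Sigma_\gamma)$ with $\Omega_X$ inserted in the two new slots.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:amp}
For $J=\emptyset$, defect TFTs are equivalent to systems of amplitudes. An extension of such a TFT to a set $J$ is the same as a family of vectors $\varphi_u:\one\to H(X_u)$, each invariant under the rotations which fix the word $X_u$.
\end{lem}

Here a rotation $H(XY)\to H(YX)$ is the value of a cylinder with straight edges and displaced base point.

\begin{proof}
Given $T$, put $H(X)=T(O(X))$, and define $Z(\Sigma)$ by replacing each slot by an in-going boundary circle. Then $\beta_X$ and $\Omega_X$ are the values of the two bent cylinders, and (Z1)--(Z3) follow from functoriality.

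Conversely, given a bordism $M$, collapse its boundary circles to slots. An in-going circle $O(X)$ becomes a slot $X$, and an out-going circle $O(Y)$ becomes a slot $Y^*$. Define $T(M)$ by applying $Z$ and contracting each slot of the second kind with one leg of $\Omega_Y$. Cylinders give identities by (Z2), composition is respected by (Z3), and $T$ is symmetric monoidal by (Z1). The two constructions are inverse to each other by the zigzag identities for $\beta$ and $\Omega$.

If $T$ is defined on junctions, let $\varphi_u$ be its value on a disc with one junction of type $u$. A rotation fixing $X_u$ extends to a homeomorphism of this disc, so $\varphi_u$ is invariant. Conversely, replace each junction by a slot reading $X_u$ and insert $\varphi_u$. By (Z3), changing the marked corner of a slot changes $Z$ by a rotation. Hence the result does not depend on which corner reading $X_u$ was chosen.
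\end{proof}

\subsection{Cardy 2-categories}

Let $\bfB$ be a pivotal 2-category on $D$ in $\Cc$, as defined in appendix \ref{app}. Its objects are the phases and its 1-morphisms are the words. We write $\circ$ for vertical composition and juxtaposition for horizontal composition, and a word also stands for its identity 2-morphism. For $X:a\to b$ there are duality maps $\ev_X:X^*X\to 1_a$ and $\coev_X:1_b\to XX^*$. For a closed word $X$ at $a$, set $H(X)=\Hom(1_a,X)$. The commutative algebra $Z_a=H(1_a)$ is the \emph{bulk algebra} of the phase $a$. An endomorphism $f$ of $X:a\to b$ has two traces,
\[
\tr_l f=\ev_X\circ(X^*f)\circ\coev_{X^*}\in Z_a\ ,\qquad
\tr_r f=\ev_{X^*}\circ(fX^*)\circ\coev_X\in Z_b\ .
\]

Let $X,Y$ be closed words at $a$, and think of $f:YX\to XY$ as a crossing of two domain walls. Define
\begin{align}
L_f&:H(X)\to H(X)\ ,& L_f(\varphi)&=(X\,\ev_{Y^*})\circ(fY^*)\circ(Y\varphi Y^*)\circ\coev_Y\ ,\label{eq:L}\\
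\rho f&:XY^*\to Y^*X\ ,& \rho f&=(Y^*X\,\ev_{Y^*})\circ(Y^*fY^*)\circ(\coev_{Y^*}XY^*)\ .\notag
\end{align}
Thus $L_f$ surrounds $\varphi$ by a $Y$-loop which crosses $X$ at $f$. The 2-morphism $\rho f$ is $f$ turned by a quarter. It is again a crossing, and $L_{\rho f}$ acts on $H(Y^*)$.

\begin{defn}\label{def:cardy}
A \emph{Cardy 2-category} on $D$ is a pivotal 2-category on $D$ together with morphisms $\theta_a:Z_a\to\one$ and vectors $\varphi_u\in H(X_u)$, such that:
\begin{itemize}
\item[(C1)] $\theta_a(\tr_l f)=\theta_b(\tr_r f)$ for all $X:a\to b$ and $f:X\to X$.
\item[(C2)] $\beta_X(\psi,\varphi)=\theta_a(\ev_X\circ(\psi\,\varphi))$ is a duality pairing $H(X^*)\otimes H(X)\to\one$ for each closed word $X$ at $a$.
\item[(C3)] $\Tr_{H(X)}L_f=\Tr_{H(Y^*)}L_{\rho f}$ for all closed words $X,Y$ at the same phase and all $f:YX\to XY$.
\item[(C4)] Each $\varphi_u$ is invariant under the rotations \eqref{eq:rot} which fix $X_u$.
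\end{itemize}
An isomorphism of Cardy 2-categories is the identity on objects and 1-morphisms and preserves all the structure.
\end{defn}

We write $\theta\tr f$ for the common value in (C1). By bending lines, (C2) is equivalent to non-degeneracy of all pairings $(g,f)\mapsto\theta\tr(g\circ f)$ on $\Hom(Y,X)\otimes\Hom(X,Y)$. We call (C3) the \emph{torus condition}. For $Y=1_a$ it reads
\begin{equation}\label{eq:oneloop}
\Tr_{H(X)}(f\circ-)=\Tr_{Z_a}\big(z\mapsto\tr_r(f\circ(Xz))\big)\ .
\end{equation}
The case $f=\id_X$ is the Cardy condition discussed in \cite[Rem.\,2.3]{DKR}.

\section{The classification}\label{sec:class}

We construct the amplitudes of a Cardy 2-category by induction on the genus. The reduction to a connectivity statement about curves goes back to \cite{HT}. We work with actual cuts rather than isotopy classes, so that moving a cut across a slot needs no separate argument.

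\subsection{Genus zero}

Given a diagram $\Sigma$ on the sphere, remove a small disc from a face labelled $a$. Evaluate the remaining disc in $Z_a$ by lemma \ref{lem:disc}, and apply $\theta_a$. Call the result $Z(\Sigma)$.

\begin{lem}\label{lem:sphere}
If (C1) and (C2) hold, then $Z(\Sigma)$ is independent of the removed disc and invariant under homeomorphisms, and (Z2) and (Z3) hold on spheres.
\end{lem}

\begin{proof}
Moving the small disc within a face does not change the homeomorphism class of its complement. Next consider two positions on opposite sides of an edge $x$. Removing a small disc centred on this edge leaves a disc whose value is some $f:x\to x$. The two positions give $\theta\tr_l f$ and $\theta\tr_r f$, and these agree by (C1). Any two faces are connected by such steps. This proves independence, and homeomorphism invariance follows.

The value of $S_X$ is the pairing in (C2), which gives (Z2). A cut $\gamma$ divides a sphere into two discs, with values $\psi\in H(X^*)$ and $\varphi\in H(X)$. Removing the small disc at the base point of $\gamma$ shows that $Z(\Sigma)=\beta_X(\psi,\varphi)$. In the same way, the two components of $\Sigma_\gamma$ have values $\beta_X(\psi,-)$ and $\beta_X(-,\varphi)$. Contracting them with $\Omega_X$ gives $\beta_X(\psi,\varphi)$.
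\end{proof}

For $f:YX\to XY$, let $\Sigma(f)$ be the torus obtained from a square containing $f$ by gluing the two sides crossed by $X$ and the two sides crossed by $Y$. The sides become cuts $\gamma_X$ and $\gamma_Y$. Cutting along $\gamma_X$ gives the annulus depicted by \eqref{eq:L}, and a quarter turn of the square exchanges the roles of the two cuts. Therefore, for suitable orientations of the cuts,
\begin{equation}\label{eq:torus}
Z(\Sigma(f)|\gamma_X)=\Tr_{H(X)}L_f\ ,\qquad Z(\Sigma(f)|\gamma_Y)=\Tr_{H(Y^*)}L_{\rho f}\ .
\end{equation}
These expressions involve only spheres, so they are available as soon as (C1) and (C2) hold.

\subsection{Independence of cuts}

\begin{lem}\label{lem:genus}
If (C1)--(C3) hold, the values of spheres extend uniquely to a system of amplitudes.
\end{lem}

\begin{proof}
Uniqueness follows from (Z1) and (Z3). For existence, let $g\ge1$. Assume that $Z$ is defined, and satisfies (Z1) and (Z3), on diagrams all of whose components have genus less than $g$. Let $\Sigma$ be connected of genus $g$. For a non-separating cut $\gamma$ the expression $Z(\Sigma|\gamma)$ is defined. We show that it does not depend on $\gamma$.

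\smallskip\noindent
(a) \emph{Disjoint cuts.} Let $\gamma,\gamma'$ be disjoint and both non-separating. By induction we may apply (Z3) to $\gamma'$ in $\Sigma_\gamma$, whether or not it separates there, and likewise to $\gamma$ in $\Sigma_{\gamma'}$. So $Z(\Sigma|\gamma)$ and $Z(\Sigma|\gamma')$ both equal the value obtained by cutting along both curves. Comparing with a parallel curve, we see in particular that the base point and the orientation of $\gamma$ play no role.

\smallskip\noindent
(b) \emph{Isotopic cuts.} Let $\gamma_\tau$, $\tau\in[0,1]$, be an isotopy of curves between two non-separating cuts, ignoring the graph. For each $\tau$ choose a cut $\delta_\tau$ parallel to $\gamma_\tau$ and disjoint from it. It is then disjoint from $\gamma_{\tau'}$ for all $\tau'$ near $\tau$. By compactness there are $0=\tau_0<\dots<\tau_m=1$ such that $\gamma_{\tau_i}$ and $\gamma_{\tau_{i+1}}$ are both disjoint from one of the $\delta_\tau$. A small perturbation turns the intermediate $\gamma_{\tau_i}$ into cuts and preserves disjointness. Now (a) gives $Z(\Sigma|\gamma_0)=Z(\Sigma|\gamma_1)$.

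\smallskip\noindent
(c) \emph{The case $g\ge2$.} Any two isotopy classes of non-separating curves are joined by a chain of such classes in which neighbours have disjoint representatives \cite[Thm.\,4.4]{FM}. Independence follows from (a) and (b).

\smallskip\noindent
(d) \emph{The case $g=1$.} The isotopy classes are the primitive vectors of $\Zb^2$ up to sign. By the Euclidean algorithm, any two are joined by a chain in which neighbours have determinant $\pm1$. By (b) it therefore suffices to compare two cuts which cross exactly once, at a point of a face. Their complement is a square. By lemma \ref{lem:disc} we may replace its contents by their value $f:YX\to XY$. The two cuts then give the same result by \eqref{eq:torus} and (C3).

\smallskip
Define $Z(\Sigma)$ to be the common value, and extend multiplicatively. Then (Z1) holds, and (Z3) holds for non-separating cuts. Let $\gamma$ be a separating cut. One of its sides has positive genus, so it contains a non-separating cut $\delta$ disjoint from $\gamma$. By induction, $Z(\Sigma)=Z(\Sigma|\delta)$ equals the value obtained by cutting along both curves. So does $Z(\Sigma|\gamma)$, by applying (Z3) to the non-separating cut $\delta$ of $\Sigma_\gamma$.
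\end{proof}

By lemmas \ref{lem:amp} and \ref{lem:genus}, a Cardy 2-category $\bfB$ determines a defect TFT $T_\bfB$.

In the other direction we use the construction of \cite[Sec.\,2.4]{DKR} and \cite[Sec.\,2.3]{Ca}. Given $T$, put $\Hom(X,Y)=T(O(YX^*))$, and define the compositions, identities and duality maps by applying $T$ to discs with holes. The axioms of a pivotal 2-category are homeomorphisms between such bordisms, so they hold for every $\Cc$. Let $\theta_a$ be the value of the disc $O(1_a)\to\emptyset$, and let $\varphi_u$ be as in lemma \ref{lem:amp}. We call the result $\bfB_T$, and we can now state our main result.

\begin{thm}\label{thm:class}
For all defect data $D$ and every symmetric monoidal category $\Cc$, the assignments $T\mapsto\bfB_T$ and $\bfB\mapsto T_\bfB$ are inverse equivalences between the groupoid of defect TFTs $\bord(D)\to\Cc$ and the groupoid of Cardy 2-categories on $D$ in $\Cc$.
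\end{thm}

\begin{proof}
Every disc with a defect graph is glued from the discs which define the structure maps of $\bfB_T$. Hence its value in $\bfB_T$ is its value under $T$, and the same follows for spheres. The two sides of (C1) are values of the same sphere, and (C2) is (Z2). By \eqref{eq:torus} and (Z3), both sides of (C3) are the amplitude of $\Sigma(f)$. Condition (C4) is part of lemma \ref{lem:amp}. So $\bfB_T$ is a Cardy 2-category. The theories $T$ and $T_{\bfB_T}$ agree on spheres and on junction vectors, so they are isomorphic by lemmas \ref{lem:genus} and \ref{lem:amp}.

Conversely, on a disc with holes and outer boundary $O(X)$, the functor $T_\bfB$ agrees with the evaluation of lemma \ref{lem:disc}. Indeed, after pairing with $H(X^*)$ both give the value of the same sphere. It follows that the maps $\Hom(X,Y)\to H(YX^*)$, $f\mapsto(fX^*)\circ\coev_X$, form an isomorphism $\bfB\to\bfB_{T_\bfB}$. Both constructions, and both comparison maps, are natural with respect to isomorphisms.
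\end{proof}

\begin{rem}
Since $\Cc$ is arbitrary, the theorem gives a presentation of $\bord(D)$ as a symmetric monoidal category. The generating morphisms are the pairs of pants for vertical and horizontal composition, the discs for $\id$, $\ev$, $\coev$, $\theta_a$ and $\varphi_u$, and the bent cylinders $\Omega_X$. The relations are the axioms in appendix \ref{app} together with (C1)--(C4), where (C2) is expressed by the zigzag identities for $\beta_X$ and $\Omega_X$. Only (C3) involves a surface of positive genus.
\end{rem}

\subsection{Some examples}\label{sec:examples}

The following examples are of the kind studied in \cite{Tu}. Let $k$ be a field of characteristic zero, and let $\Cc=\svect$ be the category of finite-dimensional super vector spaces. Take an abelian group $G$ and objects $V_g\in\Cc$ for $g\in G$. Equip $V=\bigoplus_gV_g$ with an even supersymmetric form $\langle-,-\rangle$ which pairs $V_g$ perfectly with $V_{-g}$ and vanishes on the other pairs. Suppose $G$ acts by even maps $\phi_h$ preserving the form and each $V_g$, such that $\phi_g$ is the identity on $V_g$.

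Make $H=k1\oplus V\oplus k\omega$ into a $G$-graded algebra, with $1$ and $\omega$ even and of degree $0$, by
\[
vw=\langle v,w\rangle\,\omega\ ,\qquad \omega V=V\omega=0\ ,\qquad\omega^2=0\ .
\]
Let $G$ fix $1$ and $\omega$, and let $\theta$ be the coefficient of $\omega$. The algebra $H$ is supercommutative, and $p\,\phi_g(q)=pq$ for $p\in H_g$ and $q\in H$.

Take one phase, $J=\emptyset$ and $D_1\subset G$, so that each word has a degree $|X|\in G$. Put $\Hom(X,Y)=H_{|Y|-|X|}$. Vertical composition is the product of $H$. The horizontal composite of $p:X\to Y$ and $q$ is $p\,\phi_{|X|}(q)$, and all duality maps are $1$. The interchange law follows from the identity just noted. The two mates of $p$ are $\phi_{-|Y|}(p)$ and $\phi_{-|X|}(p)$, and they are equal. Conditions (C1) and (C2) hold because $\theta$ is invariant and non-degenerate. Finally, $L_f(q)=f\phi_{|Y|}(q)$, which is nilpotent when $f\in V_0\oplus k\omega$. So (C3) reduces to
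\begin{equation}\label{eq:group}
\Tr_{H_g}\phi_h=\Tr_{H_{-h}}\phi_g\qquad\text{for }g=|X|,\ h=|Y|\ .
\end{equation}

\smallskip\noindent
(i) Let $D_1=G=\{0,a,b,c\}\cong(\Zb/2)^2$. Take $V_0=0$, and let $V_a,V_b,V_c$ be even of dimension two. Let $b$ and $c$ act on $V_a$ by $-1$, with all other actions trivial. If $g=0$ or $h=0$, both sides of \eqref{eq:group} equal $2$. For $(g,h)=(a,b)$ they are $-2$ and $2$. Thus (C1), (C2) and the one-loop condition \eqref{eq:oneloop}, with all insertions $f$, do not suffice to define a TFT. This already happens in ordinary vector spaces.

\smallskip\noindent
(ii) Let $G=\Zb$ act trivially, and let $D_1=\{x\}$ with $|x|=1$. Take $V_0=0$. For $n\geq1$ let $V_{\pm n}$ be dual spaces of dimension $(2+d_n\,|\,d_n)$, with arbitrary $d_n\ge0$. Both sides of \eqref{eq:group} always equal $2$. We obtain a defect TFT with bulk algebra $k[\omega]/\omega^2$, in which $T(O(x^n))$ has total dimension $2+2d_n$.

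\section{Lattice TFT and semisimplicity}\label{sec:lattice}

In this section $k$ is algebraically closed, of any characteristic, and $\Cc=\vect$ is the category of finite-dimensional vector spaces.

For semisimple theories with a given fusion category symmetry, a correspondence with module categories is argued in \cite{TW}, and their correlators are constructed in \cite{HLS}. Here we assume only that the bulk algebras are semisimple. Semisimplicity of the defects will be a consequence. Euler weights for defect theories appear in \cite{CRS}.

\subsection{Weighted state sums}

Choose a finite set $I_a$ for each phase $a$, and a \emph{weight} $\lambda_i\in k^\times$ for each $i\in I=\bigsqcup_aI_a$. Choose finite-dimensional vector spaces $V^x_{ij}$ for $x\in D_1$, $i\in I_{t(x)}$ and $j\in I_{s(x)}$, and put $V^{x^*}_{ji}=(V^x_{ij})^*$. A \emph{block} is a class of the equivalence relation on $I$ generated by the pairs $(i,j)$ with some $V^x_{ij}\ne0$. Set
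\[
H(y_1\cdots y_n)=\bigoplus_{i_1,\dots,i_n}V^{y_1}_{i_1i_2}\otimes\cdots\otimes V^{y_n}_{i_ni_1}\ ,\qquad H(1_a)=k^{I_a}\ .
\]
A colouring $c$ of a diagram assigns an element of $I_a$ to each face labelled $a$. It selects a summand of $H$ at each slot. Let $N_c$ be the contraction of these summands along the edges, where a closed edge contributes the dimension of its vector space. Define
\begin{equation}\label{eq:statesum}
Z(\Sigma)=\sum_c\ \prod_F\lambda_{c(F)}^{\chi(F)}\ N_c\ ,
\end{equation}
where $F$ runs over the open faces, with all slots removed.

For $n\ge1$, the pairing $\beta_X$ is $\lambda_{i_1}\cdots\lambda_{i_n}$ times the evaluation. A cut crossing $n$ edges removes $n$ arcs from the faces, and each arc raises the Euler characteristic by one. The inverse weights in $\Omega_X$ compensate for this. For $n=0$ there is no weight in $\beta_X$ and no change in the Euler characteristic. So (Z1)--(Z3) hold. Together with cyclically invariant junction vectors we obtain a defect TFT, which we call a \emph{weighted state sum}.

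Evaluating \eqref{eq:statesum} on spheres with isolated slots, and with slots along one circle, gives the following. The algebra $Z_a$ has primitive idempotents $e_i$, $i\in I_a$, equal to $\lambda_i$ times the standard basis vectors. Moreover $\End(x)=\bigoplus_{i,j}\End(V^x_{ij})$, with the summands cut out by $e_i$ and $e_j$, and
\begin{equation}\label{eq:inv}
\theta(e_i)=\lambda_i^2\ ,\qquad\theta\tr f=\lambda_i\lambda_j\Tr f\quad\text{for }f\in\End(V^x_{ij})\ .
\end{equation}

\begin{lem}\label{lem:dkr}
Up to isomorphism, the lattice TFTs of \cite[Thm.\,3.8]{DKR} are the weighted state sums whose weights are images in $k^\times$ of positive integers.
\end{lem}

We take the lattice data to include one invariant tensor for each junction type.

\begin{proof}
The radical of an algebra lies in the kernel of its trace pairing. Hence the Frobenius algebras with trace pairing are the algebras $\bigoplus_i\End(U_i)$ with $n_i=\dim U_i$ non-zero in $k$. On the $i$'th summand the counit is $n_i\Tr$, and the copairing is $n_i^{-1}\sum_{p,q}E_{pq}\otimes E_{qp}$. Bimodules have the form $\bigoplus_{i,j}U_i\otimes V_{ij}\otimes U_j^*$.

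By lemma \ref{lem:amp} it suffices to evaluate the lattice model of \cite[Sec.\,3.5]{DKR} on bordisms with in-going boundary only. Decompose a boundary circle with $n\ge1$ marked points into $n$ edges, each containing one of them. Identify its state space with $H(X)$ by inserting the canonical element of $U_i^*\otimes U_i$ at each vertex. On an unmarked circle use one edge, and the unit of $\End(U_i)$ divided by $n_i$ as the $i$'th basis vector.

The amplitude is a sum over colourings. For each colouring, the indices of the spaces $V_{ij}$ contract to $N_c$. The indices of the $U_i$ form one closed loop around each vertex of the cell decomposition, which gives a factor $n_i$. An edge disjoint from the defect graph gives $n_i^{-1}$, and a 2-cell disjoint from it gives $n_i$. The other cells give no factor. The cells in a face $F$ which are disjoint from the graph form a deformation retract of $F$. So $F$ contributes $n_i^{\chi(F)}$, and we obtain \eqref{eq:statesum} with $\lambda_i=n_i$. In both models the junction data are arbitrary cyclically invariant tensors in the $V_{ij}$.
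\end{proof}

\subsection{Theories with semisimple bulk algebras}

Let $\bfB$ be a Cardy 2-category in which every $Z_a$ is semisimple. Let $e_i$, $i\in I_a$, be the primitive idempotents of $Z_a$. By (C2), $\theta(e_i)\ne0$. Each word splits formally into summands $X_{ij}$, the images of the idempotents $e_i\,X\,e_j$.

Let $\bar\bfB$ be the bicategory with objects $i\in I$, whose 1-morphisms $j\to i$ are the formal direct summands of finite direct sums of the $X_{ij}$. The unit $1_i$ is the image of $e_i$. The pivotal structure and $\theta$ extend to $\bar\bfB$, and so do (C1) and (C2).

\begin{lem}\label{lem:diag}
Every 1-morphism $i\to i$ of $\bar\bfB$ is a direct sum of copies of $1_i$.
\end{lem}

\begin{proof}
It suffices to treat $X_{ii}$ for a closed word $X$. For $f\in\End(X_{ii})$, the map on the right hand side of \eqref{eq:oneloop} sends $e_i$ to $\tr_rf\in ke_i$, and the other idempotents to zero. Hence
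\begin{equation}\label{eq:trii}
\tr_rf=\Tr_{\Hom(1_i,X_{ii})}(f\circ-)\cdot e_i\ .
\end{equation}
By (C2) there are bases $\varphi_m$ of $\Hom(1_i,X_{ii})$ and $\psi_m$ of $\Hom(X_{ii},1_i)$ with $\psi_m\circ\varphi_n=\delta_{mn}e_i$. The idempotent $q=\id-\sum_m\varphi_m\circ\psi_m$ annihilates $\Hom(1_i,X_{ii})$. By \eqref{eq:trii}, $\theta\tr(q\circ f)=0$ for all $f\in\End(X_{ii})$. So $q=0$ by (C2).
\end{proof}

\begin{lem}\label{lem:invertible}
Every indecomposable 1-morphism $X:j\to i$ of $\bar\bfB$ is invertible.
\end{lem}

\begin{proof}
Let $E=\End(X)$. We claim that horizontal composition $E\otimes\End(X^*)\to\End(XX^*)$ is bijective. Bending lines identifies this map with the composition
\[
\Hom(X^*X,1_j)\otimes\Hom(1_j,X^*X)\longrightarrow\End(X^*X)\ ,
\]
which is bijective by lemma \ref{lem:diag}. By the same lemma, $\End(XX^*)$ is a matrix algebra. Hence $E$ has no proper non-zero two-sided ideal. As $X$ is indecomposable and idempotents split, $E=k$. The spaces $\Hom(1_i,XX^*)$ and $\Hom(1_j,X^*X)$ are both isomorphic to $E$. So $XX^*\cong1_i$ and $X^*X\cong1_j$ by lemma \ref{lem:diag}.
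\end{proof}

\begin{thm}\label{thm:ss}
Let $k$ be algebraically closed and let $T:\bord(D)\to\vect$ be a defect TFT.
\\[.3em]
(i) All bulk algebras of $T$ are semisimple if and only if $T$ is isomorphic to a weighted state sum. In this case $T$ determines the sets $I_a$ and the dimensions of the $V^x_{ij}$, and it determines the weights up to one common sign on each block.
\\[.3em]
(ii) $T$ is isomorphic to a lattice TFT of \cite{DKR} if and only if its bulk algebras are semisimple and the signs can be chosen so that all weights are images of positive integers.
\end{thm}

\begin{proof}
We saw that weighted state sums have semisimple bulk algebras. The uniqueness statement follows from \eqref{eq:inv}, applied to idempotents $f$ of rank one.

Suppose that the bulk algebras are semisimple, and let $\bfB=\bfB_T$. By lemma \ref{lem:invertible}, there is a non-zero 1-morphism $j\to i$ in $\bar\bfB$ if and only if there is an invertible one. This defines an equivalence relation on $I$. In each class choose an element $o$ and invertible 1-morphisms $P_i:o\to i$. By lemma \ref{lem:diag}, the assignment
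\[
(X:j\to i)\ \longmapsto\ \Hom(1_o,P_i^*XP_j)
\]
is an equivalence from this part of $\bar\bfB$ to the bicategory with the same objects, in which all morphism categories are $\vect$ and composition is the tensor product.

A pivotal structure on the latter differs from the standard one by a natural automorphism of the 1-morphisms which is compatible with composition. Such an automorphism is a family of scalars $d_{ij}\in k^\times$ with $d_{ij}d_{jl}=d_{il}$. For an endomorphism $f$ of a 1-morphism $j\to i$ we then have
\[
\tr_lf=d_{ij}\Tr(f)\,e_j\ ,\qquad\tr_rf=d_{ij}^{-1}\Tr(f)\,e_i\ .
\]
Condition (C1) gives $\theta(e_i)=d_{ij}^2\,\theta(e_j)$. Choose a square root $\lambda_o$ of $\theta(e_o)$ and put $\lambda_i=d_{io}\lambda_o$. Then $\theta(e_i)=\lambda_i^2$ and $d_{ij}=\lambda_i/\lambda_j$. Let $V^x_{ij}$ be the vector space corresponding to $x_{ij}$. With these definitions \eqref{eq:inv} holds, and the equivalence classes are the blocks.

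We recover $\bfB$ from $\bar\bfB$ by sending the letter $x$ to the matrix $(V^x_{ij})$ and $x^*$ to its dual. So, apart from the junction vectors, $\bfB$ is determined up to isomorphism by the sets $I_a$, the dimensions of the $V^x_{ij}$, and the weights up to a sign on each block. By \eqref{eq:inv}, the weighted state sum built from $V$ and $\lambda$ has the same invariants. Its 2-category is therefore isomorphic to $\bfB$. We transport the junction vectors along this isomorphism and apply theorem \ref{thm:class}. This proves (i), and (ii) follows from lemma \ref{lem:dkr}.
\end{proof}

\section{Defect TFTs from dg algebras}\label{sec:dg}

Let $k$ be any field and $\Cc=\svect$. All dg algebras and modules are $\Zb/2$-graded.

The result of this section is predicted by the cobordism hypothesis with singularities, whose proof is sketched in \cite[Sec.\,4.3]{Lu}; see also the announcement \cite{SP}. Our argument does not use it. For Landau--Ginzburg models, adjoints were constructed in \cite{CM} and the extended theory without defects in \cite{CMM}. In Hochschild homology, the torus condition takes the form of Polishchuk's Lefschetz reciprocity \cite{Po}, which has generalisations in \cite{BN,CP}. The idea of proving it by passing to $A\otimes A^\op$ is taken from \cite{Po}. We give the proof, because the same device also produces the traces $\theta$ and their properties.

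\subsection{Algebraic preliminaries}

A dg algebra $A$ is \emph{proper} if its cohomology is finite-dimensional, and \emph{smooth} if it is perfect as a bimodule over itself. We use the following standard facts, for which see \cite{Ke}, \cite[Sec.\,1]{Po} and \cite{PS}. Associativity isomorphisms are suppressed.
\begin{itemize}
\item[(A1)] Smooth and proper dg algebras form a bicategory enriched in $\svect$. The 1-morphisms $A\to B$ are the perfect $B$-$A$-bimodules, composed by the derived tensor product, and $\Hom(X,Y)$ is the cohomology of the derived Hom complex. Every 1-morphism has both adjoints. The 1-morphisms $k\to k$ are the objects of $\svect$.
\item[(A2)] For $X:A\to A$ let $\sh X=H\!H_*(A,X)$. Exchanging tensor factors gives natural isomorphisms $c_{X,Y}:\sh{XY}\to\sh{YX}$ with
\[
c_{X,1}=c_{1,X}=\id\ ,\qquad c_{XY,W}=c_{Y,WX}\circ c_{X,YW}\ .
\]
There is a natural isomorphism $\sh X\cong\Hom(A^!,X)$, where $A^!$ is the derived dual of the $A\otimes A^\op$-module $A$.
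\item[(A3)] The tensor product over $k$ gives an external product $\boxtimes$. The K\"unneth maps for $\Hom$ and $\sh-$ are isomorphisms, compatible with compositions and with $c$. A bimodule $X:A\to B$ is also a bimodule $X^\op:B^\op\to A^\op$. This operation reverses horizontal composition and preserves $\Hom$, $\sh-$ and $c$.
\item[(A4)] A bimodule $X:A\to B$ is also a 1-morphism $\widehat X:k\to B\otimes A^\op$. We have $\Hom(\widehat X,\widehat Y)=\Hom(X,Y)$, and naturally $\widehat{UXW}\cong(U\boxtimes W^\op)\widehat X$. We write $\Delta_A=\widehat{1_A}$.
\end{itemize}

\begin{defn}
A \emph{Calabi--Yau structure} on a smooth and proper $A$ is an even class $v\in\sh{1_A}$ such that
\begin{equation}\label{eq:cy}
H(X)=\Hom(1_A,X)\longrightarrow\sh X\ ,\qquad\varphi\longmapsto\sh\varphi(v)
\end{equation}
is bijective for all $X:A\to A$. Equivalently, $v$ is an even isomorphism $A^!\to A$ in the derived category of bimodules.
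\end{defn}

We equip $k$ with $v=1$, the algebra $A^\op$ with the same class as $A$, and $A\otimes B$ with $v_A\otimes v_B$. From now on all algebras carry Calabi--Yau structures. Transporting $c$ along \eqref{eq:cy} gives natural isomorphisms $r_{X,Y}:H(XY)\to H(YX)$. They satisfy the identities in (A2), which imply $r_{Y,X}\circ r_{X,Y}=\id$. They are compatible with $\boxtimes$ and $\op$.

\subsection{The pivotal structure}

The description of pivotal structures by cyclic isomorphisms used here follows \cite{BD}. We call an even element $\eta\in H(XY)$ a \emph{unit} if there is a map $YX\to1$ which satisfies the zigzag identities with it.

\begin{lem}\label{lem:piv}
If $\eta$ is a unit, so is $r(\eta)$. Choose for each bimodule $x$ a dual $x^*$ with unit $\coev_x$, and put $\coev_{x^*}=r(\coev_x)$. This defines a pivotal structure whose rotations are the maps $r$. Its traces satisfy
\begin{equation}\label{eq:trprop}
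\tr_l(f\boxtimes g)=\tr_lf\boxtimes\tr_lg\ ,\qquad\tr_l(f^\op)=(\tr_rf)^\op\ ,
\end{equation}
and on 1-morphisms $k\to k$ they are the supertrace.
\end{lem}

\begin{proof}
If $\eta\in H(XY)$ is a unit, then $g\mapsto(Xg)\circ\eta$ is a bijection $\Hom(Y,U)\to H(XU)$ for all $U$. By naturality of $r$, the map $g\mapsto(gX)\circ r(\eta)$ is a bijection $\Hom(Y,U)\to H(UX)$. By (A1) there is a unit $\eta'\in H(Y'X)$, which represents the same functor of $U$. By the Yoneda lemma, $r(\eta)$ and $\eta'$ differ by an isomorphism $Y'\cong Y$. So $r(\eta)$ is a unit.

Define the evaluations by the zigzag identities, and extend the duality maps to words by nesting. For both kinds of letters $y$ we have $r(\coev_y)=\coev_{y^*}$. Any $\varphi\in H(yY)$ equals $(yg)\circ\coev_y$ with $g=(\ev_yY)\circ(y^*\varphi)$. Naturality gives $r_{y,Y}(\varphi)=(gy)\circ\coev_{y^*}$, which is formula \eqref{eq:rot}. Both $r$ and \eqref{eq:rot} satisfy the composition rule in (A2), so they agree for all words. Applying this to $\coev_X$ and using a zigzag identity gives $r(\coev_X)=\coev_{X^*}$ for every word $X$.

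One mate $f':Y^*\to X^*$ of $f:X\to Y$ is characterised by $(fX^*)\circ\coev_X=(Yf')\circ\coev_Y$. Applying $r_{Y,X^*}$ gives $(X^*f)\circ\coev_{X^*}=(f'Y)\circ\coev_{Y^*}$, which characterises the other mate. So the structure is pivotal.

By uniqueness of adjoints and naturality of $r$, we may compute the traces from any unit $\eta$ and its image $r(\eta)$. Now \eqref{eq:trprop} follows from the compatibility of $r$ with $\boxtimes$ and $\op$; the latter reverses horizontal composition and so exchanges left and right. For 1-morphisms $k\to k$, the map $r$ is the symmetry of $\svect$.
\end{proof}

\subsection{Traces and the torus condition}

For $f:X\to X$ put $\Theta(f)=\tr_l\widehat f\in\End(1_k)=k$. Let $\theta_A$ be the map $\Theta$ for $X=1_A$. Then $\theta_k=\id$, and
\begin{equation}\label{eq:thetaprod}
\theta_{A\otimes B}=\theta_A\otimes\theta_B\ ,\qquad\theta_{A^\op}(z^\op)=\theta_A(z)\ .
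\end{equation}
Indeed, up to a permutation of tensor factors, which preserves the Calabi--Yau structures, we have $\Delta_{A\otimes B}=\Delta_A\boxtimes\Delta_B$ and $\Delta_{A^\op}=\Delta_A$.

\begin{lem}\label{lem:c12}
Conditions (C1) and (C2) hold, and $\theta\tr f=\Theta(f)$.
\end{lem}

\begin{proof}
In any pivotal 2-category, $\tr_l(gP)=\tr_l((\tr_lg)P)$ for an endomorphism $g$ and a 1-morphism $P$ composable with it. For $X:A\to B$, (A4) gives natural isomorphisms
\[
(X\boxtimes1_{A^\op})\,\Delta_A\ \cong\ \widehat X\ \cong\ (1_B\boxtimes X^\op)\,\Delta_B\ .
\]
By \eqref{eq:trprop}, the first gives $\Theta(f)=\theta_A(\tr_lf)$, and the second gives $\Theta(f)=\theta_B(\tr_rf)$. This is (C1).

For $X,Y:A\to B$ consider the 1-morphism $W=\widehat X{}^*\widehat Y:k\to k$. Bending lines identifies $\Hom(X,Y)$ with $\Hom(1_k,W)$ and $\Hom(Y,X)$ with $\Hom(W,1_k)$, and turns $\Theta(g\circ f)$ into composition. This pairing is non-degenerate, because $W$ is a finite-dimensional super vector space.
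\end{proof}

We may now use lemma \ref{lem:sphere} and \eqref{eq:torus}.

\begin{lem}\label{lem:c3}
The torus condition (C3) holds.
\end{lem}

\begin{proof}
Let $X,Y:A\to A$ and $f:YX\to XY$. Both sides of (C3) are even linear forms in $f$, so we may assume that $f$ is even. Put
\[
R=A\otimes A^\op\ ,\qquad P=\Delta_A\ ,\qquad Q=\widehat X\ ,\qquad F=Y\boxtimes(Y^*)^\op:R\to R\ .
\]
By (A4), $\coev_Y$ defines a map $\mu:P\to FP$. Likewise $g=(X\,\ev_{Y^*})\circ(fY^*):YXY^*\to X$ defines a map $\nu:FQ\to Q$. On $H(X)=\Hom(P,Q)$ we have $L_f(\varphi)=\nu\circ(F\varphi)\circ\mu$.

The space $\Hom(P,Q)$ is the 1-morphism $P^*Q:k\to k$. Under this identification $L_f$ becomes the 2-morphism $(P^*\nu)\circ(\mu'Q)$, where $\mu':P^*\to P^*F$ is the mate of $\mu$. By lemma \ref{lem:piv}, its supertrace is its pivotal trace. The latter is the value of a sphere in the phase $R$ containing two discs in the phase $k$. These discs are bounded by $P$ and $Q$, and an edge $F$ runs from $\mu$ to $\nu$. Evaluating the two halves of this sphere separately gives
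\begin{equation}\label{eq:ba}
\Tr_{H(X)}L_f=\theta_R(b\circ a)\ ,
\end{equation}
where
\[
a=(F\,\ev_{P^*})\circ(\mu P^*)\circ\coev_P:1_R\to F\ ,\qquad
b=\ev_{Q^*}\circ(\nu Q^*)\circ(F\,\coev_Q):F\to1_R\ .
\]

We first determine $a\in H(F)=H(Y)\otimes H(Y^*)$. Take $\xi=\xi_1\boxtimes\xi_2^\op$ with $\xi_1:Y\to1_A$ and $\xi_2:Y^*\to1_A$. By (C1) and the definition of $\theta_A$,
\[
\theta_R(\xi\circ a)=\theta_R\tr_r\big((\xi P)\circ\mu\big)=\tr_l\big((\xi P)\circ\mu\big)=\theta_A\big((\xi_1\,\xi_2)\circ\coev_Y\big)\ .
\]
The right hand side is the value of the sphere in which $\xi_1$ and $\xi_2$ are joined by $Y$. By (Z3) for this sphere and by \eqref{eq:thetaprod}, it also equals $\theta_R(\xi\circ\Omega_Y)$. Non-degeneracy gives $a=\Omega_Y$.

Next take $\varphi\in H(Y)$ and $\psi\in H(Y^*)$, and put $\zeta=\varphi\boxtimes\psi^\op\in H(F)$. In the same way,
\[
\theta_R(b\circ\zeta)=\tr_l\big(\nu\circ(\zeta Q)\big)=\theta\tr\big(g\circ(\varphi\,X\,\psi)\big)\ .
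\]
This is the value of a sphere whose equator $X$ passes through $f$, with $Y$ running from $\varphi$ in one hemisphere through $f$ to $\psi$ in the other. That sphere is the torus $\Sigma(f)$ cut along $\gamma_Y$, with $\varphi$ and $\psi$ in the two new slots. Inserting $a=\Omega_Y$ for $\zeta$ and using \eqref{eq:torus}, we find
\[
\theta_R(b\circ a)=Z(\Sigma(f)|\gamma_Y)=\Tr_{H(Y^*)}L_{\rho f}\ .
\]
Together with \eqref{eq:ba}, this is (C3).
\end{proof}

Lemmas \ref{lem:piv}--\ref{lem:c3} and theorem \ref{thm:class} give the following extension of the lattice theorem.

\begin{thm}\label{thm:dg}
Let $k$ be a field. Choose a smooth and proper dg algebra $A_a$ with a Calabi--Yau structure for each $a\in D_2$, and a perfect $A_{t(x)}$-$A_{s(x)}$-bimodule for each $x\in D_1$. Let a word stand for the derived tensor product of the corresponding bimodules and their duals. For each $u\in J$ choose an even class in $\sh{X_u}$ which is invariant under the cyclic permutations fixing $X_u$.

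These data define a defect TFT $T:\bord(D)\to\svect$ with
\[
T(O(X))=H\!H_*(A_a,X)
\]
for each closed word $X$ at $a$. The 2-morphism spaces of $\bfB_T$ are the Ext groups of bimodules, with their usual compositions. In particular, the bulk algebra $Z_a$ is the Hochschild cohomology of $A_a$.
\end{thm}

\begin{rem}\label{rem:dg}
(i) Take $A_a=k^{I_a}$ with $v=\sum_i\lambda_ie_i$, and the bimodules $\bigoplus_{i,j}V^x_{ij}$. On $V^x_{ij}\otimes(V^x_{ij})^*$ the map $r$ is $\lambda_i/\lambda_j$ times the flip, and \eqref{eq:inv} holds. So over an algebraically closed field theorem \ref{thm:dg} produces all weighted state sums, and in particular all lattice TFTs of \cite{DKR}.
\\[.3em]
(ii) By \cite{Dy}, the matrix factorisations of an isolated singularity $W\in\mathbb C[[x_1,\dots,x_n]]$ are described by a smooth and proper dg algebra with $A^!\cong A[n]$. Matrix factorisations of differences of potentials give perfect bimodules. Hence Landau--Ginzburg models with $n$ even define a defect TFT on all surfaces. The same holds for smooth projective varieties of even dimension with trivial canonical bundle, with Fourier--Mukai kernels as domain walls (see \cite{To} for the passage to bimodules).

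If instead all the isomorphisms $A_a^!\cong A_a$ are odd and $\mathrm{char}\,k\ne2$, tensor all algebras and bimodules with the Clifford algebra $k[\xi]/(\xi^2-1)$, $\xi$ odd. This algebra has the odd Calabi--Yau class $[\xi]$ and Hochschild cohomology $k$. So the classes become even, the Ext groups are unchanged, and the theorem applies.
\\[.3em]
(iii) Not every defect TFT in $\svect$ arises from theorem \ref{thm:dg}. A perfect bimodule $x:A\to A$ is a retract of an iterated extension of finitely many, say $m$, shifts of $A\otimes A$. Then $x^n$ is a retract of an iterated extension of $m^n$ shifts of $A^{\otimes(n+1)}$. Hence $\sh{x^n}$ has total dimension at most $(m\dim H^*(A))^n$. Example (ii) of section \ref{sec:examples} with $d_n=n!$ violates every bound of this form. So the Cardy 2-categories in theorem \ref{thm:class} cannot be replaced by dg algebras and bimodules.
\end{rem}

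\section{Outlook}\label{sec:outlook}

We close with three questions which we have not settled.
\begin{enumerate}
\item Theorem \ref{thm:ss} uses that $k$ is algebraically closed, both to split the bulk algebras and to choose the weights. Over other fields one has to decide which Galois forms of a weighted state sum come from algebras and bimodules.
\item The proofs in section \ref{sec:dg} use only (A1)--(A4). We expect them to carry over to any symmetric monoidal bicategory with duals and adjoints, but have not checked the coherence statements this requires.
\item For Landau--Ginzburg models, theorem \ref{thm:dg} defines the duality maps and traces abstractly. We have not compared them with the residue formulas of \cite{CM}.
\end{enumerate}

\appendix
\section{Appendix: Pivotal 2-categories}\label{app}

A \emph{pivotal 2-category on $D$ in $\Cc$} has the phases as objects and the words as 1-morphisms, composed by concatenation. It consists of the following.
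\begin{enumerate}
\item Objects $\Hom(X,Y)\in\Cc$ for parallel words $X,Y$, with identities and with vertical and horizontal compositions, satisfying the axioms of a strict 2-category enriched in $\Cc$.
\item For each letter $y:a\to b$, 2-morphisms $\ev_y:y^*y\to1_a$ and $\coev_y:1_b\to yy^*$ with
\[
(y\,\ev_y)\circ(\coev_y\,y)=\id_y\ ,\qquad(\ev_y\,y^*)\circ(y^*\coev_y)=\id_{y^*}\ .
\]
They are extended to words by $\ev_{XY}=\ev_Y\circ(Y^*\ev_XY)$ and $\coev_{XY}=(X\coev_YX^*)\circ\coev_X$, with identities for the empty words.
\end{enumerate}
The two mates of every $f:X\to Y$ are required to agree:
\[
(\ev_YX^*)\circ(Y^*fX^*)\circ(Y^*\coev_X)=(X^*\ev_{Y^*})\circ(X^*fY^*)\circ(\coev_{X^*}Y^*)\ .
\]
The \emph{rotation} $H(XY)\to H(YX)$ is the map
\begin{equation}\label{eq:rot}
\varphi\longmapsto(\ev_XYX)\circ(X^*\varphi X)\circ\coev_{X^*}\ .
\end{equation}

\begin{lem}\label{lem:disc}
A defect graph in a disc, with slots $X_1,\dots,X_n$ and with boundary word $X$ read from a base point, defines a morphism $H(X_1)\otimes\dots\otimes H(X_n)\to H(X)$. This morphism depends only on the homeomorphism class of the graph, with its marked corners and base point. Inserting a disc into a slot corresponds to composition.
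\end{lem}

\begin{proof}
For $\Cc=\mathrm{Set}$ this is the isotopy invariance of string diagrams in a pivotal 2-category, see \cite{BMS,FSY}, or \cite[Ch.\,2]{TV} for the case of one object. One also uses that a homeomorphism of the disc which fixes the boundary is isotopic to the identity.

The general case follows formally. In each axiom above, every variable occurs exactly once on each side. The axioms therefore present a coloured operad $\mathcal P$, whose algebras in $\Cc$ are the pivotal 2-categories on $D$ in $\Cc$. The operations of $\mathcal P$ are the multilinear elements of its free algebras in sets. Evaluating a disc in such a free algebra, with distinct generators in the slots, gives an operation of $\mathcal P$. The assertions for the free algebra are then identities in $\mathcal P$, so they hold for every $\mathcal P$-algebra in $\Cc$.
\end{proof}

\begin{thebibliography}{CLSWY}\small
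\bibitem[Ab]{Ab} L.~Abrams, \emph{Two-dimensional topological quantum field theories and Frobenius algebras}, J. Knot Theory Ramif. \textbf{5} (1996) 569--587.
\bibitem[BD]{BD} M.~Boyarchenko, V.~Drinfeld, \emph{A duality formalism in the spirit of Grothendieck and Verdier}, Quantum Topol. \textbf{4} (2013) 447--489.
\bibitem[BMS]{BMS} J.W.~Barrett, C.~Meusburger, G.~Schaumann, \emph{Gray categories with duals and their diagrams}, arXiv:1211.0529.
\bibitem[BN]{BN} D.~Ben-Zvi, D.~Nadler, \emph{Secondary traces}, arXiv:1305.7177.
\bibitem[BT]{BT} L.~Bhardwaj, Y.~Tachikawa, \emph{On finite symmetries and their gauging in two dimensions}, JHEP \textbf{03} (2018) 189.
\bibitem[Ca]{Ca} N.~Carqueville, \emph{Lecture notes on 2-dimensional defect TQFT}, arXiv:1607.05747.
\bibitem[CLSWY]{CLSWY} C.-M.~Chang, Y.-H.~Lin, S.-H.~Shao, Y.~Wang, X.~Yin, \emph{Topological defect lines and renormalization group flows in two dimensions}, arXiv:1802.04445.
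\bibitem[CM]{CM} N.~Carqueville, D.~Murfet, \emph{Adjunctions and defects in Landau--Ginzburg models}, Adv. Math. \textbf{289} (2016) 480--566.
\bibitem[CMM]{CMM} N.~Carqueville, F.~Montiel Montoya, \emph{Extending Landau--Ginzburg models to the point}, Commun. Math. Phys. \textbf{379} (2020) 955--977.
\bibitem[CP]{CP} J.A.~Campbell, K.~Ponto, \emph{Iterated traces in 2-categories and Lefschetz theorems}, Algebr. Geom. Topol. \textbf{22} (2022) 815--879.
\bibitem[CRS]{CRS} N.~Carqueville, I.~Runkel, G.~Schaumann, \emph{Orbifolds of $n$-dimensional defect TQFTs}, arXiv:1705.06085.
\bibitem[DKR]{DKR} A.~Davydov, L.~Kong, I.~Runkel, \emph{Field theories with defects and the centre functor}, Proc. Sympos. Pure Math. \textbf{83} (2011) 71--128, arXiv:1107.0495.
\bibitem[Dy]{Dy} T.~Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. \textbf{159} (2011) 223--274.
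\bibitem[FM]{FM} B.~Farb, D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.
\bibitem[FSY]{FSY} J.~Fuchs, C.~Schweigert, Y.~Yang, \emph{String-net models for pivotal bicategories}, arXiv:2302.01468.
\bibitem[HLS]{HLS} T.-C.~Huang, Y.-H.~Lin, S.~Seifnashri, \emph{Construction of two-dimensional topological field theories with non-invertible symmetries}, arXiv:2110.02958.
\bibitem[HT]{HT} A.~Hatcher, W.~Thurston, \emph{A presentation for the mapping class group of a closed orientable surface}, Topology \textbf{19} (1980) 221--237.
\bibitem[Ke]{Ke} B.~Keller, \emph{On differential graded categories}, Proc. ICM 2006, Vol.~II, 151--190.
\bibitem[Lu]{Lu} J.~Lurie, \emph{On the classification of topological field theories}, arXiv:0905.0465.
\bibitem[MS]{MS} G.W.~Moore, G.~Segal, \emph{D-branes and K-theory in 2D topological field theory}, arXiv:hep-th/0609042.
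\bibitem[M\"u]{Mu} L.~M\"uller, \emph{Topological defects in reflection positive topological field theories}, arXiv:2608.07217.
\bibitem[Po]{Po} A.~Polishchuk, \emph{Lefschetz type formulas for dg-categories}, arXiv:1111.0728.
\bibitem[PS]{PS} K.~Ponto, M.~Shulman, \emph{Shadows and traces in bicategories}, J. Homotopy Relat. Struct. \textbf{8} (2013) 151--200.
\bibitem[So]{So} H.~Sonoda, \emph{Sewing conformal field theories II}, Nucl. Phys. B \textbf{311} (1988) 417--432.
\bibitem[SP]{SP} C.~Schommer-Pries, \emph{Topological defects and classifying local topological field theories in low dimensions}, talk at Oberwolfach, 2009.
\bibitem[To]{To} B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. \textbf{167} (2007) 615--667.
\bibitem[Tu]{Tu} V.~Turaev, \emph{Homotopy field theory in dimension 2 and group-algebras}, arXiv:math/9910010.
\bibitem[TV]{TV} V.~Turaev, A.~Virelizier, \emph{Monoidal categories and topological field theory}, Progress in Mathematics \textbf{322}, Birkh\"auser, 2017.
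\bibitem[TW]{TW} R.~Thorngren, Y.~Wang, \emph{Fusion category symmetry I: anomaly in-flow and gapped phases}, arXiv:1912.02817.
\end{thebibliography}

\end{document}
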